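# The Gwilliam–Rejzner comparison theorem from one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwilliam and Rejzner proved that the factorization algebra and the net of algebras of a free Green-hyperbolic field carry the same information. We give a short proof. The cochain-level comparison follows from two special cases of one identity between exponentials. A telescoping sum then gives the cohomology and the time-slice property, and the comparison of associative products takes one line. We also verify the Weiss gluing axiom on a Cauchy surface, which the original proof leaves unchecked.

## 1. Known results and what is new

A free field on a globally hyperbolic spacetime can be quantized in two ways. Costello and Gwilliam [CG] deform the differential on the classical observables. Fredenhagen and Rejzner [FR] deform the product. The main theorem of Gwilliam and Rejzner [GR, §3.2 and §3.4] says three things:

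- The classical models are isomorphic.
- The time-ordering operator $T$ identifies the quantum complexes and turns factorization products into time-ordered products.
- On a Cauchy surface, the factorization product determines the star product and the Peierls bracket.

The most economical treatments I know of the separate steps are the following. Benini, Musante and Schenkel [BMS] prove the cochain-level comparison for algebraic symmetric algebras, including linear gauge theories. They use a calculus of graded biderivations and Laplacians. Benini, Perin and Schenkel [BPS] reconstruct the associative product in a model-independent way; see also [BCGS]. Hawkins, Rejzner and Visser [HRV] obtain the cohomology and the time-slice property from a chain homotopy on smooth multivector fields. These papers also cover situations outside the scope of [GR], which I do not treat.

What is new here is the proof. It rests on the identity

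$$T(e^f e^g)=e^{\,i\hbar\langle g,\,G^{\rm R}f\rangle}\;Te^f\star Te^g ,$$

where $f,g$ are linear observables and $G^{\rm R}$ is the retarded Green operator of the field operator $P$. If $f$ is later than $g$, the exponent vanishes, and this is the statement about products. If $f=Pu$, the exponent is the antibracket $i\hbar\langle g,u\rangle$, and the term linear in $u$ is the statement about differentials.

| Step | Earlier proofs | Here |
|---|---|---|
| Differentials | Stated as a computation [GR]; commutators of Laplacians [BMS] | Put $f=Pu$ |
| Time-ordered products | Powers of a Laplacian expanded on products [BMS] | The exponent is zero |
| Cohomology, time-slice | Bornological homological algebra and a separate cutoff argument [GR]; infinite-dimensional calculus [HRV] | One telescoping sum |
| Associative product | Computed on linear observables [GR]; separate geometric proofs of well-definedness, associativity and naturality [BPS] | Equation (7) |

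The ingredients have a history. The Gaussian factor appears in Buchholz and Fredenhagen's derivation of the Weyl relations [BF, §4]. The identity is the exponential form of the time-ordered presentation of the star product in [HR]. The cutoff in §4 goes back to Fulling, Narcowich and Wald [FNW], and its use as a chain homotopy follows [HRV]. Multiplying classes by moving one to the future of the other is the idea of [CG, GR, BPS]. No result of these papers is assumed. We use only textbook facts about causal structure and test functions, stated below.

## 2. Setting and statement

### Geometry

Let $M$ be an oriented, time-oriented, globally hyperbolic spacetime. A *region* is a causally convex open subset. An inclusion of regions $N\subset U$ is *Cauchy* if $N$ contains a Cauchy surface of $U$. For open sets, write $U_1\succ U_2$ if $J^+(U_1)\cap U_2=\emptyset$. This holds, for example, if a Cauchy surface has $U_1$ in its future and $U_2$ in its past. Put $J=J^+\cup J^-$.

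We use these standard facts [BGP, §1.3 and Appendix A.5; ON, Ch. 14; BS].

**(G1)** Every region is globally hyperbolic. It has a *Cauchy time function*: a continuous function onto $\mathbb R$, strictly increasing along future-directed causal curves, whose level sets are Cauchy surfaces.

**(G2)** In a globally hyperbolic spacetime, $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact when $K,K'$ are compact and $\Sigma$ is a Cauchy surface.

**(G3)** A smooth spacelike Cauchy surface $\Sigma\subset M$ is the zero set of a Cauchy time function. For open $B\subset\Sigma$, the diamond
$$D(B)=\{p\in M: J(p)\cap\Sigma\subset B\}$$
is a region with Cauchy surface $B$.

### The field equation

Let $E\to M$ be a vector bundle of finite rank. Sections are complexified. For sections $f$ of $E^*$ and $u$ of $E$, put $\langle f,u\rangle=\int_M f(u)\,d{\rm vol}$. (In [GR], a fibre pairing identifies $E^*$ with $E$. For fermions see §6.)

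Let $P:\Gamma(E)\to\Gamma(E^*)$ be the differential operator of a quadratic action. Thus $\langle Pu,v\rangle=\langle Pv,u\rangle$ whenever the supports of $u$ and $v$ meet in a compact set. Assume $P$ is Green-hyperbolic: there are linear maps $G^{\rm R},G^{\rm A}:\Gamma_c(E^*)\to\Gamma(E)$ such that, for compactly supported $f$ and $u$,

$$PG^{\rm R/A}f=f,\qquad G^{\rm R/A}Pu=u,\qquad \operatorname{supp}G^{\rm R/A}f\subset J^{+/-}(\operatorname{supp}f).$$

By (G2),

$$\langle f,G^{\rm A}g\rangle=\langle PG^{\rm R}f,G^{\rm A}g\rangle=\langle g,G^{\rm R}f\rangle .$$

So each Green operator determines the other, and both are unique. Both are continuous, by the closed graph theorem applied to sections supported in a fixed compact set. By uniqueness, the Green operators of a region are the restrictions of those of $M$.

Put $G^{\rm C}=G^{\rm R}-G^{\rm A}$, $G^{\rm D}=\frac12(G^{\rm R}+G^{\rm A})$ and $r(f,g)=\langle f,G^{\rm R}g\rangle$. Then

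$$\omega(f,g):=\langle f,G^{\rm C}g\rangle=r(f,g)-r(g,f),\qquad \langle f,G^{\rm D}f\rangle=r(f,f).$$

The defining properties of the Green operators give

$$r(g,f)=0\quad\text{if }J^+(\operatorname{supp}f)\cap\operatorname{supp}g=\emptyset, \tag{1}$$

$$r(g,Pu)=r(Pu,g)=\langle g,u\rangle . \tag{2}$$

### The Costello–Gwilliam models

For open $U\subset M$, let $L_n(U)$ be the space of compactly supported smooth sections of $(E^*\oplus E[1])^{\boxtimes n}$ over $U^n$, with the test-function topology. We call its elements *kernels*. In $L_1(U)$, a section $f$ of $E^*$ has degree $0$. A section $u$ of $E$ has degree $-1$ and is written $u^\ddagger$.

Let $S_n(U)$ be the coinvariants of $L_n(U)$ under permutations, with Koszul signs. Then $S(U)=\bigoplus_n S_n(U)$ is a graded commutative algebra. Let $d$ be the continuous derivation with $du^\ddagger=Pu$ and $df=0$. The BV Laplacian $\Delta$ contracts one $E^*$-variable with one $E$-variable by $\langle\,,\rangle$, in all possible ways. The classical and quantum models are

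$$\mathcal P(U)=(S(U),d),\qquad \mathcal A(U)=(S(U)[[\hbar]],\,d-i\hbar\Delta).$$

For disjoint open sets $U_i\subset U$, the factorization product is extension by zero followed by multiplication.

### The Fredenhagen–Rejzner models

For a region $U$, let $\mathfrak P(U)$ be the algebra of polynomial polyvector fields on $\Gamma(U,E)$ with smooth compactly supported kernels, topologized by those kernels. A $k$-vector field has degree $-k$. The differential is contraction with the one-form $\phi\mapsto P\phi$. The Peierls bracket is $\lfloor X,Y\rfloor=\langle X^{(1)},G^{\rm C}Y^{(1)}\rangle$, where superscripts denote derivatives in $\phi$.

The quantum model $\mathfrak A(U)$ is $\mathfrak P(U)[[\hbar]]$ with the same differential and the Moyal product

$$X\star Y=\sum_{n\ge0}\frac{(i\hbar/2)^n}{n!}\big\langle X^{(n)},(G^{\rm C})^{\otimes n}Y^{(n)}\big\rangle .$$

The normalization is the one fixed by the relation $[f,g]_\star=i\hbar\lfloor f,g\rfloor$ of [GR]. The time-ordering operator and the time-ordered product are

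$$T=\exp\big(\tfrac{i\hbar}2\partial\big),\qquad \partial X=\langle G^{\rm D},X^{(2)}\rangle,\qquad X\cdot_TY=T(T^{-1}X\cdot T^{-1}Y).$$

### Continuity

As in [GR], maps of power series are $\hbar$-linear and continuous in each order of $\hbar$. Products are continuous linear maps on kernels in all the variables together, so they are separately continuous. (For the projective tensor product see §6.) We use two elementary facts about test sections.

**(K1)** Decomposable kernels span a dense subspace.

**(K2)** A continuous operator on test sections, with values in test sections or in smooth sections, acts continuously in one variable of a kernel, the other variables being parameters.

In particular, contraction with $r$ is continuous: apply $G^{\rm R}$ in one variable and integrate over a diagonal. So all the operations above are continuous.

### The theorem

**Theorem.** *Let $U$ range over the regions of $M$.*

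**(a)** *There is a natural isomorphism of commutative dg algebras $\iota^{cl}:\mathcal P(U)\to\mathfrak P(U)$.*

**(b)** *The map $\iota^q=T\circ\iota^{cl}:\mathcal A(U)\to\mathfrak A(U)$ is a natural isomorphism of complexes, equal to $\iota^{cl}$ modulo $\hbar$. It takes factorization products to time-ordered products. If $U_1,\dots,U_n\subset U$ are open, $U_i\succ U_j$ for $i<j$, and $X_i\in\mathcal A(U_i)$, then*
$$\iota^q(X_1\cdots X_n)=\iota^qX_1\star\cdots\star\iota^qX_n .$$

**(c)** *The cohomology of all four models is concentrated in degree zero, where it is Hausdorff and nuclear. Cauchy inclusions induce continuous homotopy equivalences.*

**(d)** *Any classes $a,b\in H^0\mathcal A(U)$ have representatives $X\in\mathcal A(U_1)$ and $Y\in\mathcal A(U_2)$, for some open subsets $U_1\succ U_2$ of $U$. The class $a\bullet b=[XY]$ is independent of all choices. This defines a natural unital associative product, and*
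$$H^0\iota^q:(H^0\mathcal A(U),\bullet)\longrightarrow(H^0\mathfrak A(U),\star)$$
*is an isomorphism of algebras. Modulo $\hbar$, the expression $\frac1{i\hbar}(a\bullet b-b\bullet a)$ defines a Poisson bracket on $H^0\mathcal P(U)$, which $H^0\iota^{cl}$ identifies with the Peierls bracket.*

**(e)** *Let $\Sigma$ be a smooth spacelike Cauchy surface. Then $B\mapsto(H^0\mathcal A(D(B)),\bullet)$ is an algebra object in factorization algebras on $\Sigma$. The map $H^0\iota^q$ identifies it with the on-shell net $B\mapsto H^0\mathfrak A(D(B))$. The same holds for the classical Poisson algebras.*

All isomorphisms are topological. Parts (a) and (b) are the comparison theorems of [GR, §3.2]. Parts (d) and (e) contain the comparison of algebra structures in [GR, §3.4] and its Poisson corollary. We do not require regions to be relatively compact or contractible, or $B$ to be a ball.

## 3. The cochain-level comparison

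**Proof of (a).** Let $\iota^{cl}$ send a kernel with $m$ variables of type $E^*$ and $k$ of type $E$ to the $k$-vector field obtained by pairing the first $m$ variables with $\phi^{\otimes m}$ and antisymmetrizing the rest. It is onto by the definition of $\mathfrak P$. It is injective because the $m$-th derivative at $\phi=0$ recovers the symmetrized kernel. It respects products, topologies and extension by zero.

Both differentials are continuous derivations that kill $f$ and send $u^\ddagger$ to the function $\phi\mapsto\langle P\phi,u\rangle=\langle Pu,\phi\rangle$. They therefore agree by (K1). ∎

From now on we identify $\mathfrak P$ with $\mathcal P$, so that $\iota^q=T$. Using the Green operators of $M$, we define $T$ and $\star$ on $S(U)[[\hbar]]$ for every open $U$. They commute with extension by zero.

**Exponentials.** Let $\gamma=u_1^\ddagger\cdots u_k^\ddagger$, with $k\ge0$. Let $\gamma_j$ be $(-1)^{j-1}$ times this product with $u_j^\ddagger$ omitted. Let $e^f=\sum f^n/n!$. An identity between exponentials is read separately in each power of $\hbar$ and each degree of homogeneity in the test sections, so only finite sums occur.

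By polarization and (K1), the elements $\gamma f^n$ span a dense subspace of $S(U)$. Hence *identities between continuous linear maps, or separately continuous bilinear maps, can be checked on the elements $\gamma e^f$*. Since $(e^f)^{(n)}=f^{\otimes n}e^f$, the definitions become

$$d(\gamma e^f)=\sum_j (Pu_j)\,\gamma_je^f,\qquad \Delta(\gamma e^f)=\sum_j\langle f,u_j\rangle\,\gamma_je^f, \tag{3}$$

$$T(\gamma e^f)=e^{\frac{i\hbar}2r(f,f)}\gamma e^f,\qquad \gamma e^f\star\gamma'e^g=e^{\frac{i\hbar}2\omega(f,g)}\gamma\gamma'e^{f+g}. \tag{4}$$

The product $\star$ is associative because $\omega$ is bilinear. By (2), $\omega(Pu,\cdot)=0$, so

$$Pu\star X=(Pu)X=X\star Pu. \tag{5}$$

With (3), this shows that $d$ is a derivation of $\star$.

**Proof of (b).** The operator $T$ is natural, equals the identity modulo $\hbar$, and has the continuous inverse $\exp(-\frac{i\hbar}2\partial)$. It takes products to time-ordered products by the definition of $\cdot_T$. By bilinearity,

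$$r(f+g,f+g)=r(f,f)+r(g,g)+\omega(f,g)+2r(g,f).$$

Multiplying by $i\hbar/2$ and exponentiating, we get from (4)

$$\boxed{\;T(\gamma e^f\cdot\gamma'e^g)=e^{\,i\hbar\,r(g,f)}\;T(\gamma e^f)\star T(\gamma'e^g).\;} \tag{6}$$

*Products.* Let $f$ and $g$ be supported in $U_1$ and $U_2$, with $U_1\succ U_2$. The exponent in (6) vanishes by (1), so $T(X_1X_2)=TX_1\star TX_2$. The case of $n$ factors follows by induction, since $U_1\succ U_2\cup\dots\cup U_n$.

*Differentials.* In (6) put $\gamma=1$ and $f=Pu$, and take the part linear in $u$. By (2) and (5), it reads

$$T\big((Pu-i\hbar\langle g,u\rangle)\,\gamma'e^g\big)=(Pu)\,T(\gamma'e^g).$$

For an arbitrary $\gamma=u_1^\ddagger\cdots u_k^\ddagger$, apply this with $u=u_j$ and $\gamma'=\gamma_j$, and sum over $j$. By (3) and (4), the result is
$$T(d-i\hbar\Delta)(\gamma e^g)=dT(\gamma e^g).$$
Hence $T(d-i\hbar\Delta)=dT$. ∎

## 4. Cohomology and the associative product

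**Lemma.** *Let $N\subset U$ be a Cauchy inclusion. There are a continuous cochain map $\pi:S(U)\to S(N)$, zero in negative degrees, and a continuous operator $\Theta$ of degree $-1$ on $S(U)$, such that*
$$d\Theta+\Theta d=1-\pi .$$
*The operator $\Theta$ restricts to a continuous operator on $S(N)$. Both maps preserve the number of variables.*

**Proof.** Take futures and pasts in $U$. Let $\Sigma_0,\Sigma_1$ be the level sets $0$ and $1$ of a Cauchy time function of $N$. An inextendible timelike curve in $U$ meets $N$, and by causal convexity it does so in a single segment, inextendible in $N$. So $\Sigma_0$ and $\Sigma_1$ are Cauchy surfaces of $U$. The open sets $I^+(\Sigma_0)$ and $I^-(\Sigma_1)$ cover $U$, and their intersection lies in $N$.

Choose a smooth partition of unity $\chi_++\chi_-=1$ with $\operatorname{supp}\chi_+\subset I^+(\Sigma_0)$ and $\operatorname{supp}\chi_-\subset I^-(\Sigma_1)$. On $L_1(U)$ define

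$$hf=(\chi_+G^{\rm A}f+\chi_-G^{\rm R}f)^\ddagger,\qquad hu^\ddagger=0,\qquad \beta=1-dh-hd .$$

If $f$ is supported in a compact set $K$, then $f$ and $hf$ are supported in

$$K'=\big(J^-(K)\cap J^+(\Sigma_0)\big)\cup\big(J^+(K)\cap J^-(\Sigma_1)\big).$$

This set is compact by (G2), and it lies in $N$ if $K$ does. Thus $h$ is a continuous operator on both $L_1(U)$ and $L_1(N)$.

The map $\beta$ commutes with $d$. Since $G^{\rm R/A}Pu=u$, we have $\beta u^\ddagger=0$. Outside $\operatorname{supp}\chi_+\cap\operatorname{supp}\chi_-$, the section $\chi_+G^{\rm A}f+\chi_-G^{\rm R}f$ is locally equal to $G^{\rm A}f$ or $G^{\rm R}f$, so $\beta f$ vanishes there. Hence $\beta f$ is supported in the compact subset $K'\cap\operatorname{supp}\chi_+\cap\operatorname{supp}\chi_-$ of $N$. So $\beta:L_1(U)\to L_1(N)$ is continuous.

By (K2), we may define on $L_n(U)$, with Koszul signs,

$$h_n=\sum_{j=1}^n\beta^{\otimes(j-1)}\otimes h\otimes1^{\otimes(n-j)} .$$

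Then

$$dh_n+h_nd=\sum_{j=1}^n\beta^{\otimes(j-1)}\otimes(1-\beta)\otimes1^{\otimes(n-j)}=1-\beta^{\otimes n}.$$

Both $d$ and $\beta^{\otimes n}$ commute with permutations. So the average of the conjugates of $h_n$ under permutations satisfies the same equation, and it descends to $S_n(U)$. Let $\Theta$ be this average and let $\pi=\beta^{\otimes n}$ on $S_n(U)$. For $n=0$ this means $\Theta=0$ and $\pi=1$. ∎

**Proof of (c).** By (a) and (b), it suffices to treat $(S,d)$. The Lemma says that $\pi$ is a homotopy inverse to $S(N)\to S(U)$.

Now take $N=U$. A cocycle $X$ of negative degree equals $d\Theta X$. In degree zero, $\pi d=0$ and $1-\pi=d\Theta$. So $\pi$ is a continuous projection of $S^0(U)$ with kernel $dS^{-1}(U)$. Thus $H^0S(U)$ is isomorphic to a topological direct summand of the nuclear space $S^0(U)$. ∎

**Proof of (d).** Let $t$ be a Cauchy time function of $U$, and put $U_1=\{t>0\}$ and $U_2=\{t<0\}$. Both inclusions into $U$ are Cauchy, and $U_1\succ U_2$. So the required representatives exist by (c).

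For *any* representatives $X,Y$ as in the statement, (b) gives

$$T[XY]=[TX\star TY]=Ta\star Tb. \tag{7}$$

Therefore $a\bullet b=T^{-1}(Ta\star Tb)$. This proves at once that $\bullet$ is independent of the choices, continuous in the same sense as $\star$, unital, associative and natural, and that $H^0T$ is an algebra isomorphism.

Finally, $T\equiv1$ modulo $\hbar$, and (4) gives
$$X\star Y=XY+O(\hbar),\qquad X\star Y-Y\star X=i\hbar\lfloor X,Y\rfloor+O(\hbar^2)$$
in degree zero. The Poisson statement follows. ∎

This also gives the cochain-level refinement mentioned in [GR, §3.4], that the two products agree up to exact terms. Let $\pi_1,\pi_2$ be the maps of the Lemma for $U_1,U_2$. For all $X,Y\in\mathcal A(U)$, the operator $T$ sends the factorization product $(T^{-1}\pi_1TX)(T^{-1}\pi_2TY)$ to $\pi_1TX\star\pi_2TY$. By the Lemma, this bilinear map is chain homotopic to $(X,Y)\mapsto TX\star TY$.

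## 5. Restriction to a Cauchy surface

**Proof of (e).** If $B,B'\subset\Sigma$ are disjoint, no causal curve joins $D(B)$ to $D(B')$, since its inextendible extension would meet $\Sigma$ in $B\cap B'$. Thus $D(B)\succ D(B')$ and $D(B')\succ D(B)$. In particular the diamonds are disjoint, so $B\mapsto H^0\mathcal A(D(B))$ is a prefactorization algebra.

By (d), its structure maps are $(a_1,\dots,a_n)\mapsto a_1\bullet\dots\bullet a_n$, and factors from different diamonds commute. The structure maps are therefore algebra homomorphisms, which says that we have an algebra object. The identification with the net is (d). Reducing products and $\frac1{i\hbar}$ times commutators modulo $\hbar$ gives the classical statement.

This completes the comparison as it is proved in [GR], where the gluing axiom is not examined. We now verify that axiom.

Let $\{B_i\}$ be a Weiss cover of $B$, so that each finite subset of $B$ lies in some $B_i$. We must show that the value on $B$ is the coequalizer of the values on the $B_i$ and the $B_i\cap B_j$. By (b), we may work with $H^0S_n$, for one $n$ and one power of $\hbar$ at a time.

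Fix a Hausdorff locally convex space $V$. Call a continuous linear map $H^0S_n(U)\to V$ a *solution on $U$*. This is the same as a symmetric $V$-valued distribution on $U^n$ annihilated by $P$ in each variable. By the Lemma, solutions extend uniquely along Cauchy inclusions. Note that $D(B_i)\cap D(B_j)=D(B_i\cap B_j)$. The universal property to be proved is therefore:

> Solutions $\lambda_i$ on the $D(B_i)$ that agree on overlaps come from a unique solution on $D(B)$.

Let $t$ be a Cauchy time function with zero set $\Sigma$. Let $W\subset B$ be open with compact closure in $B$. By (G2), the sets $K_\varepsilon=J(\overline W)\cap\{|t|\le\varepsilon\}$ are compact, and they shrink to $\overline W$ as $\varepsilon\to0$. By the Weiss condition, the open sets $D(B_i)^n$ cover $\overline W^{\,n}$. Hence they cover $K_\varepsilon^n$ for some $\varepsilon>0$. Put
$$N=D(W)\cap\{|t|<\varepsilon\}\subset K_\varepsilon .$$

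Distributions glue, so the $\lambda_i$ define a unique solution on $N$. The region $N$ contains $W$, so this solution extends uniquely to a solution $\lambda_W$ on $D(W)$. It agrees with $\lambda_i$ on $N\cap D(B_i)$. That region contains $W\cap B_i$, so $\lambda_W$ agrees with $\lambda_i$ on all of $D(W\cap B_i)$. These agreements determine $\lambda_W$ on $N$, and hence on $D(W)$.

By this uniqueness, the $\lambda_W$ are compatible as $W$ grows. Each set $J(p)\cap\Sigma$ is compact, so the $D(W)$ form a directed open cover of $D(B)$. The $\lambda_W$ therefore glue to a solution on $D(B)$. It restricts to each $\lambda_i$, and it is unique because each $\lambda_W$ is. ∎

## 6. Two variants

**Fermions.** Let $E$ be a super vector bundle, let $P$ be even, and let $\langle Pu,v\rangle$ be supersymmetric. Work with complexes of super vector spaces. Following the "even rules" principle [DM, §1.7], extend scalars to a free supercommutative algebra on infinitely many even and odd generators, and take $f,g,u_j$ to be even.

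Then (1)–(4) hold exactly as written. The coefficients of the elements $\gamma e^f$ again span all decomposable monomials. To see this, take $f=\sum\theta_if_i$ and $u_j=\theta'_jv_j$, with distinct generators $\theta_i,\theta'_j$ of the same parities as $f_i,v_j$. Thus §3 is unchanged. Sections 4 and 5 use only parity-preserving operators and the sign rule. The theorem follows, with commutators read as supercommutators.

**Projective tensor products.** The models of [GR, §4] are built from test-function kernels, as here, while [GR, §2] names the completed projective tensor product. One may instead define $L_n(U)=L_1(U)^{\widehat\otimes_\pi n}$. By nuclearity, its elements are still smooth kernels. Facts (K1) and (K2) then hold by the definition and functoriality of that tensor product. For the contractions we need $r$ to be jointly continuous, which is seen as follows.

Take a locally finite partition of unity $\rho_1,\rho_2,\dots$ on $U$ with compact supports, and an $L^1$ norm $\|\cdot\|$. By continuity of the Green operators, there is a continuous seminorm $p_j$ such that $p_j(g)$ bounds $|G^{\rm R}g|$ and $|G^{\rm A}g|$ on $\bigcup_{i\le j}\operatorname{supp}\rho_i$. Then

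$$|r(\rho_if,\rho_jg)|\le\begin{cases}\|\rho_if\|\,p_j(\rho_jg),& i\le j,\\ p_i(\rho_if)\,\|\rho_jg\|,& i>j.\end{cases}$$

Hence $|r(f,g)|\le p(f)p(g)$ for the continuous seminorm $p(f)=\sum_i\big(\|\rho_if\|+p_i(\rho_if)\big)$. The pairing $\langle\,,\rangle$ is jointly continuous by the Cauchy–Schwarz inequality.

So parts (a)–(d), and the isomorphism of algebra-valued prefactorization algebras in (e), hold in this topology too, with jointly continuous products. The test-function topology is used only for the gluing axiom.
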